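\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{hypothesis*}{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tpi}{\widetilde{\pi}}

\title[Landau--Siegel zeros and non-real zeros]{Landau--Siegel zeros and the number of non-real zeros near $s=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

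\begin{document}

\begin{abstract}
For an arbitrary family of Rankin--Selberg $L$-functions, we bound the zeros near $s=1$ in terms of the number of non-real zeros that each $L$-function has in a small disk. The bound is unconditional, and it is uniform in the ranks and the number field. For real Dirichlet characters, Basak, Thorner, and Zaharescu showed that if there are no such non-real zeros, then at most one $L$-function of large conductor $q$ vanishes within $(\log q)^{-\varepsilon}$ of $s=1$. We obtain this conclusion for cuspidal representations of all ranks, assuming only that the number of such zeros is bounded. We also obtain a zero density estimate in which the conductor is replaced by its logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a real primitive Dirichlet character of conductor $q_\chi$. The classical zero-free region for $L(s,\chi)$ leaves room for one real zero $\beta$ very close to $1$. Siegel \cite{Siegel} proved the ineffective bound $1-\beta\gg_\varepsilon q_\chi^{-\varepsilon}$, and Tatuzawa \cite{Tatuzawa} made it effective apart from one character. Sarnak and Zaharescu \cite{SZ} replaced $q_\chi$ by $\log q_\chi$, assuming that all non-real zeros lie on the critical line. Basak, Thorner, and Zaharescu \cite[Theorem 1.1]{BTZ} needed only their hypothesis $H_\delta$, that no such $L(s,\chi)$ has a non-real zero with $|s-1|<\delta$. They deduced that for an effective $q_0(\delta,\varepsilon)$,
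\begin{equation}\label{eq:BTZ}
\#\{\chi\colon q_\chi\geq q_0(\delta,\varepsilon),\ L(\beta,\chi)=0\text{ for some }\beta\geq 1-(\log q_\chi)^{-\varepsilon}\}\leq 1 .
\end{equation}
They gave variants for characters of fixed order and for symmetric squares of Maa{\ss} forms. Basak and Pratt \cite{BP} refined Page's theorem in the same way.

For Dirichlet characters, these results have been overtaken by recent preprints. OpenAI \cite{OpenAI} obtained the zero-free half-plane $\re(s)>7/8$, Liu \cite{LiuHecke} treated Hecke $L$-functions, and a proof of the Riemann hypothesis for Dirichlet $L$-functions has been announced (see \cite{LiuGRH}, which follows Alp\"oge and Sernau). We use none of these works, and they do not cover general cusp forms on $\mathrm{GL}_n$. For arbitrary self-dual cuspidal $\pi$ of analytic conductor $C(\pi)$, the best bound that we know of is Thorner's analogue $1-\beta\gg C(\pi)^{-\varepsilon}$ of Siegel's theorem \cite{Thorner}. We will strengthen \eqref{eq:BTZ} in this generality.

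Let $F$ be a number field. Let $\mathfrak F$ be the set of cuspidal automorphic representations of $\mathrm{GL}_n(\mathbb A_F)$, for all $n\geq1$, whose central character is unitary and trivial on the diagonally embedded positive reals. It contains the trivial representation $\one$ of $\mathrm{GL}_1$. Zeros are counted with multiplicity, and trivial zeros are included. Given $0<\delta\leq 1$ and $N\geq1$, consider the following condition on a set $\cS\subseteq\mathfrak F$.

\begin{hypothesis*}[$H_{\delta,N}$]
\textup{For all $\pi,\pi'\in\cS$, the function $L(s,\pi\times\tpi')$ has at most $N$ non-real zeros with $|s-1|<\delta$.}
\end{hypothesis*}

Real zeros are unrestricted, and the non-real zeros may lie anywhere in the disk. Every finite set satisfies $H_{\delta,N}$ for some $N$, so our main result involves no unproved assumption.

\begin{theorem}\label{thm:main}
There is an absolute and effectively computable constant $c_1>0$ with the following property. Let $\cS\subseteq\mathfrak F$ be a finite set satisfying $H_{\delta,N}$, let $Q\geq C(\pi\times\tpi')$ for all $\pi,\pi'\in\cS$, and put
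\[
X=\Big(3+\frac{\log Q}{N}\Big)^{c_1N/\delta}.
\]
Then for every $\pi_0\in\cS$,
\begin{equation}\label{eq:main}
\sum_{\pi\in\cS}\ \sum_{\substack{L(\rho,\pi\times\tpi_0)=0\\ |1-\rho|\leq\delta/10}}X^{-|1-\rho|}\leq 1 .
\end{equation}
\end{theorem}

\begin{remark}
Since the right side of \eqref{eq:main} is exactly $1$, a zero very near $s=1$ repels all the others. One may always take $N\ll\log Q$, and then $X\leq Q^{O(1/\delta)}$. In this case \eqref{eq:main} has the shape of Bombieri's log-free density estimate \cite[\S6]{Bombieri}; see \cite{BrTZ,PT} for log-free estimates on $\mathrm{GL}_n$. The point of Theorem \ref{thm:main} is that $X$ decreases with $N$, to a power of $\log Q$ when $N$ is bounded.
\end{remark}

The first consequence is the promised form of \eqref{eq:BTZ}. Taking $\pi_0=\one$ gives a statement about standard $L$-functions. The constants $c_2,c_3,\ldots$ below are positive, absolute, and effectively computable.

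\begin{corollary}\label{cor:Tatuzawa}
Let $\cS\subseteq\mathfrak F$ satisfy $H_{\delta,N}$, let $\pi_0\in\cS$, and let $0<\varepsilon\leq1$. Put $q_\pi=C(\pi)C(\pi_0)$ and $q_0=\exp\big((c_2N/(\delta\varepsilon))^{4/\varepsilon}\big)$. Then
\[
\#\{\pi\in\cS\colon q_\pi\geq q_0,\ L(s,\pi\times\tpi_0)\textup{ has a zero with }|s-1|\leq(\log q_\pi)^{-\varepsilon}\}\leq1 .
\]
\end{corollary}

For the set of real Dirichlet characters, $H_\delta$ implies $H_{\delta,1}$, and we recover \eqref{eq:BTZ}. The second consequence reaches zeros at a fixed distance from $s=1$.

\begin{corollary}\label{cor:density}
Let $\cS\subseteq\mathfrak F$ satisfy $H_{\delta,N}$, let $\pi_0\in\cS$, and let $x\geq\max\{9,C(\pi_0)\}$. If $0<r\leq\delta/10$, then
\[
\sum_{\pi\in\cS,\ C(\pi)\leq x}\#\{\rho\colon L(\rho,\pi\times\tpi_0)=0,\ |1-\rho|\leq r\}\leq(\log x)^{c_3Nr/\delta}.
\]
\end{corollary}

In particular, at most one of these zeros lies within a small multiple of $\delta/(N\log\log x)$ of $s=1$. As $\delta$ may depend on $x$, this contains the refinement of Page's theorem in \cite{BP}.

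One would most like to deduce from $H_{\delta,N}$ a fixed zero-free interval with no exceptions. We do not prove this in general. In Section \ref{sec:ext}, we remove the exception for $\mathrm{GL}_2$ forms and their symmetric squares, and we obtain a fixed interval for high symmetric powers. In Section \ref{sec:limits}, we show that Euler products and analytic information near $s=1$ cannot give the general statement. For such data, neither the hypothesis nor the conclusion of Corollary \ref{cor:Tatuzawa} can be improved in the sense made precise there. Remark \ref{rem:compare} compares our proof with earlier ones.

\section{Preliminaries}

Implied constants, and the constants $A,A_0,A_1,\ldots\geq1$, are absolute and effectively computable unless we say otherwise. For Hermitian matrices, $a\succeq b$ means that $a-b$ is positive semidefinite. \emph{Products, powers, and absolute values of matrices are always taken entrywise.} By Schur's product theorem, $a\succeq b\succeq0$ and $a'\succeq b'\succeq0$ imply $aa'\succeq bb'\succeq0$. Complex conjugation also preserves $\succeq$. We put $\kappa_{ij}=1$ if $i=j$, and $\kappa_{ij}=0$ otherwise.

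Let $\pi,\pi'\in\mathfrak F$ have ranks $n,n'$. We recall the standard properties of $L(s)=L(s,\pi\times\tpi')$; see \cite[Chapter 5]{IK} and \cite[Section 4]{Thorner}. Over $\mathbb Q$, it is an Euler product of degree $d=nn'[F:\mathbb Q]$, absolutely convergent for $\re(s)>1$, whose local roots at $p$ have modulus at most $p$. It has a functional equation with a conductor $q$ (which includes the discriminant of $F$) and a gamma factor $\prod_{j\leq d}\Gamma_{\R}(s+\nu_j)$, where $\re(\nu_j)>-1$. We set
\[
C(\pi\times\tpi')=q\prod_{j\leq d}(3+|\nu_j|),\qquad C(\pi)=C(\pi\times\one).
\]
The function $(s-1)^{\kappa_{\pi\pi'}}L(s)$ is entire of order $1$ and has no zero with $\re(s)\geq1$.

The real part of the logarithmic derivative of the completed $L$-function at $s=3$ shows that $\sum\re\,(3-\rho)^{-1}\ll\log C(\pi\times\tpi')$, the sum being over nontrivial zeros. The trivial zeros are among the points $-\nu_j-2k$ with $k\geq0$, and $d\leq\log C(\pi\times\tpi')$. Hence
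\begin{equation}\label{eq:zerosum}
\sum_{L(\rho)=0}|3-\rho|^{-2}\ll\log C(\pi\times\tpi').
\end{equation}
The conductor bound of Bushnell and Henniart \cite{BH} and its archimedean counterpart give
\begin{equation}\label{eq:BH}
\log C(\pi\times\tpi')\ll n'\log C(\pi)+n\log C(\pi')\ll\log C(\pi)\log C(\pi').
\end{equation}

Write $-(L'/L)(s)=\sum_{l\geq2}\Lambda_{\pi\pi'}(l)l^{-s}$. For each finite $\cS\subseteq\mathfrak F$ and each $l$, we have
\begin{equation}\label{eq:psd}
(\Lambda_{\pi\pi'}(l))_{\pi,\pi'\in\cS}\succeq0 ;
\end{equation}
see Lichtman and Pascadi \cite[Section 4]{LP} and Pascadi and Thorner \cite{PT}. We recall the reason. At a prime $\mathfrak p$ of norm $q_{\mathfrak p}$, write the local parameter of $\pi$ as $\bigoplus_a\psi_a\otimes S_a$, where $\psi_a$ is a representation of the Weil group and $S_a$ is the irreducible $a$-dimensional representation of $\mathrm{SL}_2$. Let $\varphi$ be a Frobenius element and $I$ the inertia group. Since $\tpi'$ is the complex conjugate of $\pi'$ and $S_a\otimes S_b=\bigoplus_{j=1}^{\min(a,b)}S_{a+b+1-2j}$, the contribution of $\mathfrak p^k$ is the Gram matrix
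\[
(\log q_{\mathfrak p})\sum_{j\geq1}\int_I v_\pi(j,\iota)\overline{v_{\pi'}(j,\iota)}\,d\iota,\qquad
v_\pi(j,\iota)=\sum_{a\geq j}q_{\mathfrak p}^{-k(a-j)/2}\operatorname{tr}\psi_a(\varphi^k\iota).
\]

Now let $\cS,\delta,N,Q$ be as in Theorem \ref{thm:main}, and define
\begin{equation}\label{eq:m}
m=10\log\Big(3+\frac{\log Q}{N}\Big)\geq10,\qquad \cL=\frac{Nm}{\delta}\geq\frac{10}{\delta}.
\end{equation}
For a zero $\rho$ we write $w=1-\rho$, so that $\re(w)>0$. If $|w|\geq\delta$, then $|1+w/\delta|^2\geq\max\{2,1+|w|^2\}$. Since $\log Q\leq Ne^{m/10}$, it follows from \eqref{eq:zerosum} that the zeros of each $L(s,\pi\times\tpi')$ with $\pi,\pi'\in\cS$ satisfy
\begin{equation}\label{eq:far}
\sum_{|w|\geq\delta}|1+w/\delta|^{-m}\ll2^{-m/2}\log Q\leq Ne^{-m/5}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

We first transfer \eqref{eq:psd} to the zeros. Powers and logarithms take their principal values.

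\begin{lemma}\label{lem:explicit}
Let $r,a,b>0$ with $a+b\geq3$, and let $G(w)=(1+w/r)^{-a}(1+w/\delta)^{-b}$. Then
\[
\Big(\kappa_{\pi\pi'}-\sum_{L(\rho,\pi\times\tpi')=0}G(1-\rho)\Big)_{\pi,\pi'\in\cS}\succeq0 .
\]
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $G$. Let $\eta=\frac12\min\{r,\delta\}$. For $\re(w)>-2\eta$ we have $G(w)=\int_0^\infty f(t)e^{-wt}\,dt$, where $f\geq0$ is the convolution of two gamma densities. On the line $\re(v)=\eta$,
\[
\Phi(v):=\int_0^\infty\frac{f(t)}{t}e^{vt}\,dt=\int_0^\infty G(x-v)\,dx\ll(1+|v|)^{-2}.
\]
Fourier inversion gives the first identity below for $t>0$. Integrating it against $te^{-wt}$ gives the second for $\re(w)\geq0$:
\[
\frac1{2\pi i}\int_{(\eta)}\Phi(v)e^{-vt}\,dv=\frac{f(t)}t,\qquad
\frac1{2\pi i}\int_{(\eta)}\frac{\Phi(v)}{(v+w)^2}\,dv=G(w).
\]
By the Hadamard factorization,
\[
\sum_{l}\frac{\Lambda_{\pi\pi'}(l)\log l}{l^{1+v}}=\frac{\kappa_{\pi\pi'}}{v^2}-\sum_\rho\frac1{(v+1-\rho)^2}.
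\]
We integrate this against $\Phi(v)$. Termwise integration is justified by \eqref{eq:zerosum} and the bound $\int_{(\eta)}|\Phi(v)||v+w|^{-2}|dv|\ll(1+|w|)^{-2}$. We find that the matrix in the lemma has entries $\sum_l\Lambda_{\pi\pi'}(l)f(\log l)/l$, so \eqref{eq:psd} applies.
\end{proof}

For a multiset $Z\subset\mathbb C$ with $\sum_{z\in Z}|e^{-z}|<\infty$, put
\[
P_Z(u)=\sum_{z\in Z}e^{-uz}\qquad(u\geq1).
\]
We need two lower bounds for these sums. The first is a variant of \cite[Chapter 9, Lemma 2]{Montgomery}, with the same proof.

\begin{lemma}\label{lem:onesided}
Let $Z$ be nonempty, and let $M=\max_{z\in Z}|e^{-z}|$. Let $B\geq1$ be an integer such that $\sum_{z\in Z\setminus\R}|e^{-z}|\leq BM$. Then $\re P_Z(k)\geq B(M/2)^k$ for some integer $1\leq k\leq24B$.
\end{lemma}

\begin{proof}
Real $z$ contribute positively, so we may delete all of them except possibly one at which $M$ is attained. Let $\zeta_1=e^{i\alpha},\zeta_2,\ldots$ be the remaining numbers $e^{-z}/M$. Then $\sum|\zeta_n|\leq2B$. Put $K=24B$ and $\Psi(\zeta)=\sum_{k=1}^K(1-\frac k{K+1})\re(\zeta^k)$. Since the Fej\'er kernel is nonnegative, $\Psi+\frac12\geq0$ on the closed unit disk. Harnack's inequality then gives $\Psi(\zeta)\geq-|\zeta|$ there. As $\Psi(1)=K/2$, we have
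\begin{align*}
\sum_{k=1}^K\Big(1-\frac k{K+1}\Big)(1+\cos k\alpha)\re\sum_n\zeta_n^k
&=\sum_n\Big(\Psi(\zeta_n)+\frac{\Psi(\zeta_ne^{i\alpha})+\Psi(\zeta_ne^{-i\alpha})}2\Big)\\
&\geq\frac K4-2\sum_n|\zeta_n|\geq2B.
\end{align*}
This is impossible if $\re\sum_n\zeta_n^k<B2^{-k}$ for all $k\leq K$.
\end{proof}

The second lower bound holds for most real exponents in an interval.

\begin{lemma}\label{lem:most}
There is an absolute constant $0<\theta<1/2$ with the following property. Let $Z$ be nonempty, let $M=\max_{z\in Z}|e^{-z}|$, and let $K$ be an integer with $\sum_{z\in Z}|e^{-z}|\leq\theta KM$. Then the set
\[
E=\{u\in[3K,4K]\colon|P_Z(u)|\leq\theta^{2K}M^u\}
\]
has measure less than $K/4$.
\end{lemma}

\begin{proof}
After a real translation of $Z$, we may assume that $M=1$. Let $P^*(u)$ be the part of $P_Z(u)$ with $|e^{-z}|\geq\theta$. It has $n\leq K$ terms, and for $u\geq3K$ we have $|P_Z(u)-P^*(u)|\leq K\theta^{3K}\leq\theta^{2K}$.

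Tur\'an's second main theorem \cite[Chapter 5]{Montgomery} states that if $\max_{j\leq n}|x_j|=1$ and $l\geq0$ is an integer, then $|x_1^k+\cdots+x_n^k|\geq(n/(8e(l+n)))^n$ for some integer $k\in(l,l+n]$. With $l=3K$, this gives
\[
\sup_{[3K,4K]}|P^*|\geq\Big(\frac n{32eK}\Big)^n\geq(32e)^{-K}.
\]
Nazarov's inequality \cite[Theorem I]{Nazarov} states that if $P(u)=\sum_{j\leq n}b_je^{\lambda_ju}$ with $b_j,\lambda_j\in\mathbb C$, and $E$ is a subset of positive measure of an interval $I$, then
\[
\sup_I|P|\leq e^{|I|\max_j|\re\lambda_j|}\big(A_0|I|/|E|\big)^{n-1}\sup_E|P|.
\]
If $|E|\geq K/4$, we obtain $(32e)^{-K}\leq\theta^{-K}(4A_0)^K\cdot2\theta^{2K}$. This is false for $\theta=(512eA_0)^{-1}$.
\end{proof}

We now isolate the properties of the zeros that we will use. Let $J$ be a finite set, let $B\geq1$ be an integer, and let $0<\tau\leq1$. A \emph{$(B,\tau)$-system} is a collection $(Z_{ij})_{i,j\in J}$ of multisets in the half-plane $\re(z)\geq0$ such that:
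\begin{enumerate}
\item[(i)] $Z_{ji}=\overline{Z_{ij}}$, and $\Sigma_{ij}:=\sum_{z\in Z_{ij}}|e^{-z}|$ is finite;
\item[(ii)] $g(u):=(\kappa_{ij}-P_{Z_{ij}}(u))_{i,j\in J}\succeq0$ for all real $u\geq1$;
\item[(iii)] $\sum_{z\in Z_{ij}\setminus\R}\min\{1,|e^{-z}|/\tau\}\leq B$ for all $i,j$.
\end{enumerate}
The \emph{$i$-th row} of the system is the disjoint union of the multisets $Z_{ij}$ over $j\in J$. By (iii),
\begin{equation}\label{eq:mass}
\sum_{z\in Z_{ij}\setminus\R,\ |e^{-z}|\leq M}|e^{-z}|\leq BM\qquad\text{for all }M\geq\tau.
\end{equation}
The case $M=1$ gives $g_{ii}(u)\leq1+B$ and $\Sigma_{ij}\leq\re P_{Z_{ij}}(1)+2B$. By (ii), we have $P_{Z_{ii}}(1)\leq 1$ and $|g_{ij}|^2\leq g_{ii}g_{jj}$. Hence, for all $i,j$,
\begin{equation}\label{eq:trivial}
|g_{ij}(u)|\leq2B,\qquad\Sigma_{ij}\leq4B.
\end{equation}

The next lemma is the main step. Its bound does not depend on $|J|$.

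\begin{lemma}\label{lem:density}
Let $A$ be a sufficiently large absolute constant, let $0<\mu\leq1$, and let $\tau\leq(\mu/A)^2$. Each row of a $(B,\tau)$-system has at most $(A/\mu)^{AB}$ elements $z$ with $|e^{-z}|\geq\mu$.
\end{lemma}

\begin{proof}
Let $M_{ij}$ be the largest of $\tau$ and the numbers $|e^{-z}|$ with $z\in Z_{ij}$. Put $W_{ij}=\max\{M_{ij},\Sigma_{ij}/(5B)\}$. Call a pair $i\neq j$ \emph{light} if $W_{ij}=M_{ij}$, and \emph{heavy} otherwise. For weights $\xi_i\geq0$ to be chosen later, write
\[
\langle h\rangle=\sum_{i\neq j}\xi_i\xi_jh_{ij},\qquad\Delta=\sum_i\xi_i^2 .
\]
A subscript on $\langle h\rangle$ restricts the pairs in the sum. Let $A_1\geq5/\theta$ be a large integer, and put $K=A_1B$ and $U=14K+1$.

\emph{Step 1: heavy pairs.} Let $h=\re g(1)$. Then $h\succeq0$, so $h^U\succeq0$. For $i\neq j$, \eqref{eq:mass} gives both $h_{ij}\leq BM_{ij}$ and $h_{ij}\leq2BM_{ij}-\Sigma_{ij}$. For a heavy pair, the second bound is at most $-3BW_{ij}$. Since $U$ is odd, we obtain
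\[
0\leq\sum_{i,j}\xi_i\xi_jh_{ij}^U\leq(2B)^U\Delta+B^U\langle M^U\rangle_{\mathrm{light}}-(3B)^U\langle W^U\rangle_{\mathrm{heavy}}.
\]
Consequently,
\begin{equation}\label{eq:heavy}
\langle W^U\rangle\leq\Delta+2\langle M^U\rangle_{\mathrm{light}}.
\end{equation}

\emph{Step 2: a majorant for $g(u)$.} For $u\geq K$, let $a_{ij}(u)$ be the coefficient of $T^K$ in
\begin{equation}\label{eq:exp}
\exp\Big(\sum_{k\geq1}g_{ij}\Big(\frac{ku}K\Big)\frac{T^k}k\Big)=(1-T)^{-\kappa_{ij}}\prod_{z\in Z_{ij}}(1-e^{-uz/K}T).
\end{equation}
The left side shows that $a(u)-g(u)/K$ is a linear combination, with nonnegative coefficients, of products of the matrices $g(ku/K)$. Therefore
\begin{equation}\label{eq:majorant}
Ka(u)\succeq g(u)\succeq0 .
\end{equation}
The right side shows that $|a_{ii}(u)|\leq e^{\Sigma_{ii}}\leq e^{4B}$, and that for $i\neq j$,
\[
|a_{ij}(u)|\leq\frac1{K!}\Big(\sum_{z\in Z_{ij}}|e^{-z}|^{u/K}\Big)^K\leq\frac{(5B)^K}{K!}W_{ij}^u\leq\Big(\frac{5e}{A_1}\Big)^KW_{ij}^u .
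\]

\emph{Step 3: light pairs.} The interval $I=[3K+\frac12,4K]$ is preserved by $u\mapsto u'=U/2-u$. For $u\in I$, \eqref{eq:majorant} and Schur's theorem give $K^4|a(u)a(u')|^2\succeq|g(u)g(u')|^2$. We evaluate both sides at the vector $(\xi_i)$ and drop the nonnegative diagonal of the smaller side. This yields
\begin{equation}\label{eq:fourth}
\big\langle|g(u)g(u')|^2\big\rangle\leq K^4\Big(\Big(\frac{5e}{A_1}\Big)^{4K}\langle W^U\rangle+e^{16B}\Delta\Big).
\end{equation}
If $(i,j)$ is light and $M_{ij}>\tau$, then $\Sigma_{ij}\leq5BM_{ij}\leq\theta KM_{ij}$, so Lemma \ref{lem:most} applies to $Z_{ij}$. Thus $|g_{ij}(u)g_{ij}(u')|^2\geq\theta^{8K}M_{ij}^U$ on a subset of $I$ of measure at least $K-\frac12-\frac K2\geq\frac K4$. We integrate \eqref{eq:fourth} over $I$ and bound the pairs with $M_{ij}=\tau$ trivially, obtaining
\[
\langle M^U\rangle_{\mathrm{light}}\leq4K^4\Big(\frac{5e}{A_1\theta^2}\Big)^{4K}\langle W^U\rangle+4K^4\theta^{-8K}e^{16B}\Delta+\tau^U\Big(\sum_i\xi_i\Big)^2 .
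\]
Fix $A_1$ so large that the coefficient of $\langle W^U\rangle$ is at most $1/4$ for all $K\geq1$. Together with \eqref{eq:heavy}, this gives
\begin{equation}\label{eq:form}
\langle W^U\rangle\leq A_2^U\Delta+4\tau^U\Big(\sum_i\xi_i\Big)^2 .
\end{equation}

\emph{Step 4: choice of weights.} Fix $i$, and put $R=\lceil(2A_2/\mu)^{2U}\rceil\leq(4A_2/\mu)^{2U}$. Suppose that $M_{ij}\geq\mu$ for $R$ indices $j\neq i$. Give these indices weight $1$, give $i$ weight $\sqrt R$, and give all other indices weight $0$. Then \eqref{eq:form} implies that $2R^{3/2}\mu^U\leq2RA_2^U+16R^2\tau^U$. If $A\geq8A_2$, it follows that
\[
(2A_2)^U\leq\sqrt R\,\mu^U\leq A_2^U+8R\tau^U\leq A_2^U+8\cdot4^{-U},
\]
which is false. So at most $R$ indices $j$, including $i$, have $M_{ij}\geq\mu$. By \eqref{eq:trivial}, each of them contributes at most $4B/\mu$ elements. Since $U\ll B$, the lemma follows.
\end{proof}

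We also need repulsion between two elements of a row.

\begin{lemma}\label{lem:repulsion}
Let $A,\mu,\tau$ be as in Lemma \ref{lem:density}. Let $z_1$ and $z_2$ be two different members of one row of a $(B,\tau)$-system (they may be equal as numbers). If $|e^{-z_2}|\geq\mu$, then $|z_1|\geq(\mu/A)^{AB}$.
\end{lemma}

\begin{proof}
Let $z_1\in Z_{ij_1}$ and $z_2\in Z_{ij_2}$. Let $v$ be the indicator vector of $V=\{i,j_1\}$. Form $Z'$ from the disjoint union of the $Z_{jj'}$ with $j,j'\in V$ by removing $z_1$ from $Z_{ij_1}$ and, if $j_1\neq i$, removing $\overline{z_1}$ from $Z_{j_1i}$. For $k\geq1$,
\begin{equation}\label{eq:vgv}
0\leq v^{\mathsf T}g(k)v=|V|\re(1-e^{-kz_1})-\re P_{Z'}(k)\leq2k|z_1|-\re P_{Z'}(k).
\end{equation}
Put $\mu'=\mu^2/16\geq\tau$. Suppose first that some $z\in Z'$ has $|e^{-z}|\geq\mu'$. By \eqref{eq:mass}, Lemma \ref{lem:onesided} applies to $Z'$ with $4B$ in place of $B$. Then \eqref{eq:vgv} gives $|z_1|\geq\frac1{48}(\mu'/2)^{96B}$, which suffices.

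Otherwise $z_2$ does not belong to $Z'$, so $j_2\notin V$. Moreover, \eqref{eq:mass} gives $-\re P_{Z'}(k)\leq4B\mu'^k$. Let $Z''$ be the disjoint union of the $Z_{jj_2}$ with $j\in V$. It contains $z_2$, so Lemma \ref{lem:onesided} provides $k\leq48B$ with
\[
\Big|\sum_{j\in V}g_{jj_2}(k)\Big|=|P_{Z''}(k)|\geq2B(\mu/2)^k .
\]
By the Cauchy--Schwarz inequality for $g(k)$, together with \eqref{eq:trivial} and \eqref{eq:vgv},
\[
4B^2(\mu/2)^{2k}\leq2B\big(2k|z_1|+4B\mu'^k\big)\leq192B^2|z_1|+2B^2(\mu/2)^{2k}.
\]
Hence $|z_1|\geq\frac1{96}(\mu/2)^{96B}$, which again suffices.
\end{proof}

Fix $A$ so that both lemmas hold. For $1/\cL\leq r\leq\delta/10$, define
\[
z(w)=2\log\Big(1+\frac wr\Big)+m\log\Big(1+\frac w\delta\Big),\qquad\mu=\frac14e^{-mr/\delta},\qquad\tau=\Big(\frac\mu A\Big)^2 .
\]
If $\re(\zeta)\geq0$, then $|\log(1+\zeta)|\leq|\zeta|$ and $|1-e^{-\zeta}|\leq|\zeta|$. Thus, for $\re(w)\geq0$,
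\begin{equation}\label{eq:z}
\re z(w)\geq0,\qquad|z(w)|\leq3\cL|w|,\qquad|e^{-z(w)}|\geq\mu\ \text{ if }|w|\leq r.
\end{equation}

\begin{lemma}\label{lem:system}
The multisets $Z_{\pi\pi'}=\{z(1-\rho)\colon L(\rho,\pi\times\tpi')=0\}$, for $\pi,\pi'\in\cS$, form a $(B,\tau)$-system for some $B$ with $B\log(A/\mu)\ll r\cL$.
\end{lemma}

\begin{proof}
Property (i) follows from \eqref{eq:zerosum} and the Hermitian symmetry in \eqref{eq:psd}. Property (ii) is Lemma \ref{lem:explicit} with $a=2u$ and $b=mu$. Real zeros give real values of $z$, so (iii) concerns only the non-real zeros.

Suppose that $r\geq\delta/m$. Since $r\leq\delta/10$, we have $\tau\gg e^{-m/5}$. By $H_{\delta,N}$ and \eqref{eq:far}, property (iii) holds with $B\ll N$. As $\log(A/\mu)\ll mr/\delta$, the lemma follows in this case.

Suppose that $r<\delta/m$. Then $\mu,\tau\gg1$, so it is enough to show that $\sum_{w\notin\R}|e^{-z(w)}|\ll r\cL$ for each pair $\pi,\pi'$. Let $G(w)=(1+w/r)^{-1}(1+w/\delta)^{-m}$. Lemma \ref{lem:explicit}, evaluated at the indicator vector of $\{\pi,\pi'\}$, gives
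\begin{equation}\label{eq:local}
\sum\re G(w)\leq2 .
\end{equation}
Here the sum is over the zeros of at most four $L$-functions, one of which is $L(s,\pi\times\tpi')$. Real zeros contribute positively. By \eqref{eq:far},
\[
\sum_{|w|\geq\delta}|e^{-z(w)}|\leq\sum_{|w|\geq\delta}|G(w)|\ll\frac{rN}\delta\leq r\cL .
\]
For each of the at most $4N$ non-real zeros with $|w|<\delta$, we have
\[
\Big|G(w)-\frac1{1+w/r}\Big|\leq\frac r{|w|}\cdot\frac{m|w|}\delta=\frac{rm}\delta,\qquad
\re\frac1{1+w/r}\geq\frac1{|1+w/r|^2}\geq|e^{-z(w)}|.
\]
By \eqref{eq:local}, the sum of $|e^{-z(w)}|$ over these zeros is at most $2+O(r\cL)\ll r\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
List the distances $|1-\rho|$ occurring in \eqref{eq:main} as $r_1\leq r_2\leq\cdots$, and put $\lambda_k=r_k\cL$. We may assume that there are at least two. The conjugates of these zeros correspond to members of the row indexed by $\pi_0$. For $k\geq2$, take $r=\max\{r_k,1/\cL\}$. Lemmata \ref{lem:density}, \ref{lem:repulsion}, and \ref{lem:system}, with \eqref{eq:z}, give
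\[
k\leq e^{A_3(1+\lambda_k)},\qquad\lambda_1\geq e^{-A_3(1+\lambda_k)}.
\]
Since $\lambda_k\geq\lambda_1$, the second bound forces $\lambda_k\geq e^{-2A_3}$. Thus $1+\lambda_k\ll\lambda_k$, and so $e^{-A_4\lambda_k}\leq\min\{1/k,\lambda_1\}$ for all $k\geq2$. It follows that
\[
\sum_{k\geq2}e^{-4A_4\lambda_k}\leq\min\{1,\lambda_1\}\sum_{k\geq2}\frac1{k^3}\leq1-e^{-\lambda_1}\leq1-e^{-4A_4\lambda_1}.
\]
By \eqref{eq:m}, this is \eqref{eq:main} with $c_1=40A_4$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:Tatuzawa} and \ref{cor:density}]
Suppose that $y\geq2$ and that every member of a finite subset of $\cS$ has $\log C(\pi)\leq y$. By \eqref{eq:BH}, we may take $\log Q\ll y^2$ for this subset. Hence \eqref{eq:main} holds with $X$ replaced by $y^b$, where $b=c_3N/\delta$. Taking $y=\log x$ proves Corollary \ref{cor:density}.

Suppose that two distinct representations $\pi_1,\pi_2$ are counted in Corollary \ref{cor:Tatuzawa}. Put $y_j=\log q_{\pi_j}$, and assume that $y_1\geq y_2$. Take $c_2>\max\{10,4c_3\}$. Then $y_2^{-\varepsilon}\leq\min\{\delta/10,\varepsilon/(2b)\}$. Applying \eqref{eq:main} to $\{\pi_0,\pi_1,\pi_2\}$, we find that
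\[
y_1^{-\varepsilon/2}\leq y_1^{-by_2^{-\varepsilon}}\leq1-y_1^{-by_1^{-\varepsilon}}\leq by_1^{-\varepsilon}\log y_1\leq\frac{4b}\varepsilon y_1^{-3\varepsilon/4}.
\]
Thus $y_1^{\varepsilon/4}\leq4b/\varepsilon$, contrary to $y_1\geq\log q_0$.
\end{proof}

\begin{remark}\label{rem:compare}
The proof in \cite{BTZ} applies a one-sided power sum inequality to the zeta function of a biquadratic field, which has nonnegative coefficients and only a simple pole. No such product is available for general $\pi$. From \cite{BTZ} we keep the idea of suppressing distant zeros with a kernel of order about $\log\log Q$. The use of Cauchy--Schwarz after zero repulsion in Lemma \ref{lem:repulsion} follows Thorner \cite{Thorner}. Deducing a density estimate from bounds for the off-diagonal $L$-functions goes back to Hal\'asz and Tur\'an \cite{HT}, and Schur's theorem was applied to Rankin--Selberg coefficients in \cite{LP,PT}.

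The new ingredient is Lemma \ref{lem:density}. The usual majorant for a sum over primes is a sifted sum over integers, whose length must be a power of $Q$. In \eqref{eq:exp} we exponentiate the sums over zeros instead, as one does to form the zeta function of a curve over a finite field. The degree $K$ that we need is then governed by the number of non-real zeros. Real zeros may be far more numerous, and Step 1 disposes of them by their sign.
\end{remark}

\section{Extensions of Theorem \ref{thm:main}}\label{sec:ext}

If a zero $\rho$ occurs $k$ times in \eqref{eq:main}, then
\begin{equation}\label{eq:repeat}
|1-\rho|\geq\frac{\log k}{\log X}.
\end{equation}
Such repetitions arise from the factorizations used by Goldfeld, Hoffstein, and Lieman \cite[Appendix]{HL} and by Hoffstein and Ramakrishnan \cite{HR}.

\begin{theorem}\label{thm:GL2}
Let $\phi\in\mathfrak F$ be a non-dihedral representation of $\mathrm{GL}_2$ with trivial central character. If $\{\one,\Sym^2\phi\}$ satisfies $H_{\delta,N}$, then $L(s,\Sym^2\phi)$ has no zero with
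\[
|s-1|\leq\frac{c_4\delta}{N\log\log C(\phi)}.
\]
If $\{\one,\phi,\Sym^2\phi\}$ satisfies $H_{\delta,N}$, then the same is true of $L(s,\phi)$.
\end{theorem}

\begin{proof}
The representation $\Sym^2\phi$ is cuspidal \cite{GJ}, and all representations here are self-dual. We have
\begin{align*}
L(s,\Sym^2\phi\times\Sym^2\phi)&=\zeta_F(s)L(s,\Sym^2\phi)L(s,\Sym^4\phi),\\
L(s,\Sym^2\phi\times\phi)&=L(s,\phi)L(s,\Sym^3\phi).
\end{align*}
By \cite{Kim,KS}, no factor has a pole in $0<\re(s)<1$. Take $\pi_0=\Sym^2\phi$ in the first case and $\pi_0=\phi$ in the second. A zero of $L(s,\pi_0)$ with $|1-\rho|\leq\delta/10$ then occurs in \eqref{eq:main} for both $\pi=\one$ and $\pi=\Sym^2\phi$. Since $C(\one)C(\Sym^2\phi)=C(\phi\times\phi)$, \eqref{eq:BH} allows $\log X\ll N\delta^{-1}\log\log C(\phi)$. Now apply \eqref{eq:repeat}.
\end{proof}

For Maa{\ss} forms of level $1$, the result in \cite[Section 4]{BTZ} has width $(\log C(\phi))^{-\varepsilon}$ and one exception. Its hypothesis concerns pairs of distinct forms, whereas ours concerns $\phi$ alone. For high symmetric powers, the width becomes independent of the conductor.

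\begin{theorem}\label{thm:sym}
Let $f$ be a non-CM holomorphic newform of weight at least $2$ with trivial nebentypus, and let $k\geq1$. Suppose that for $0\leq j\leq4k$, all zeros of $L(s,\Sym^jf)$ with $|s-1|<\delta$ are real. Then $L(\sigma,\Sym^kf)\neq0$ for
\[
\sigma\geq1-c_5\,\delta\min\Big\{1,\frac{\log(k+1)}{\log\log C(f)}\Big\}.
\]
\end{theorem}

\begin{proof}
By Newton and Thorne \cite{NT}, each $\Pi_j=\Sym^jf$ is cuspidal automorphic over $\mathbb Q$. We have $L(s,\Pi_a\times\Pi_b)=\prod_{i=0}^{\min(a,b)}L(s,\Pi_{a+b-2i})$, so $\cS=\{\Pi_0,\ldots,\Pi_{2k}\}$ satisfies $H_{\delta,1}$. The conductor exponent of $\Pi_j$ at each prime is at most $j+1$ times that of $f$, and its $j+1$ gamma shifts are at most $O(j+1)$ times the weight. Thus $\log C(\Pi_j)\ll(j+1)^2\log C(f)$, and \eqref{eq:BH} allows
\[
\log X\ll\delta^{-1}\big(\log(k+1)+\log\log C(f)\big).
\]
Finally, $L(s,\Pi_k)$ is a factor of $L(s,\Pi_{2j}\times\Pi_k)$ for each $0\leq j\leq k$. Apply \eqref{eq:repeat} with $\pi_0=\Pi_k$ and with $k+1$ repetitions.
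\end{proof}

\section{Limitations}\label{sec:limits}

We finish with families that imitate the real Dirichlet characters near $s=1$ and have prescribed zeros. No functional equation is asserted for them, so they show only what cannot be deduced from Euler products and local analytic information. Let $\Omega$ be the region $\re(s)>3/4$, $|\im(s)|<10$. In what follows, $y_j$ plays the role of the logarithm of a conductor.

\begin{proposition}\label{prop:model}
Let $\cZ_1,\cZ_2,\ldots$ be a finite or infinite sequence of finite multisets in $\{s\colon|s-1|\leq1/10,\ \re(s)<1\}$, each stable under conjugation. Put $h_j(x)=\sum_{\rho\in\cZ_j}x^{\rho-1}$. Let $2\leq y_1\leq y_2\leq\cdots$ satisfy $y_j\geq\max\{j,|\cZ_j|^2\}$, and suppose that
\begin{equation}\label{eq:feasible}
\sum_{j\colon y_j<p}|h_j(p)|\leq1\qquad\text{for every prime }p.
\end{equation}
Then there are completely multiplicative functions $f_j\colon\mathbb N\to\{\pm1\}$ with the following property. For each nonempty finite set $S$ of indices, put $f_S=\prod_{j\in S}f_j$. The series $L(s,f_S)=\sum_nf_S(n)n^{-s}$ continues holomorphically to $\Omega$, where $|L(s,f_S)|\leq\exp(c_6y_{\max S})$. Its multiset of zeros in $\Omega$ is $\cZ_j$ if $S=\{j\}$, and is empty if $|S|\geq2$.
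\end{proposition}

\begin{proof}
Independently for each $p$, choose the signs $(f_j(p))_j$ with density $1-\sum_{y_j<p}h_j(p)f_j(p)$ relative to the uniform measure. This density is nonnegative by \eqref{eq:feasible}. Then $\E f_S(p)=-h_j(p)$ if $S=\{j\}$ and $p>y_j$, and $\E f_S(p)=0$ otherwise.

Almost surely, every series $G_S(s)=\sum_p(f_S(p)-\E f_S(p))p^{-s}$ converges for $\re(s)>1/2$. Hoeffding's lemma gives $\E|e^{G_S(s)}|\ll1$ for $\re(s)\geq2/3$. We may therefore fix an outcome for which
\[
\sum_S4^{-\max S}\int_{2/3}^3\int_{-11}^{11}|e^{G_S(\sigma+it)}|\,dt\,d\sigma\ll1 .
\]
By subharmonicity, and trivially for $\re(s)\geq2$, we have $|e^{G_S(s)}|\ll4^{\max S}$ on $\Omega$.

If $|S|\geq2$, then $L(s,f_S)=e^{G_S(s)+O(1)}$. If $S=\{j\}$, then
\[
L(s,f_j)=\exp\big(G_S(s)+O(1+|\cZ_j|y_j^{1/4})\big)\prod_{\rho\in\cZ_j}\frac1{\zeta(s+1-\rho)}.
\]
The error terms come from higher prime powers and from the primes $p\leq y_j$, and they are holomorphic on $\Omega$. Since $\zeta(s)$ has no nontrivial zero of height at most $14$, each factor $1/\zeta(s+1-\rho)$ is holomorphic and bounded on $\Omega$. Its only zero there is a simple one at $\rho$.
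\end{proof}

We draw three conclusions.

\emph{The inequality \eqref{eq:main} has a converse.} Let $y\geq2$, and let $\beta_1,\ldots,\beta_R\in[9/10,1)$ satisfy $\sum_jy^{\beta_j-1}\leq1$. Then Proposition \ref{prop:model} applies with $\cZ_j=\{\beta_j\}$ and $y_j=y$. So every configuration of simple real zeros, one for each function, that satisfies \eqref{eq:main} with $X=y$ is realized without any non-real zeros.

\emph{The exponent $\varepsilon$ cannot tend to $0$.} Let $\varepsilon(y)\to0$ as $y\to\infty$. Take $\cZ_k=\{1-\eta_k\}$, where $y_1=9$, $\eta_1=1/10$, and $\eta_k=y_k^{-\eta_{k-1}/2}$ for $k\geq2$. Choose $y_k$ so large that $\eta_k\leq\min\{\eta_{k-1},1/k,y_k^{-\varepsilon(y_k)}\}$. For $p>y_k$,
\[
\sum_{j\leq k}p^{-\eta_j}\leq y_k^{-\eta_k}+k\eta_k^2\leq1-\eta_k+k\eta_k^2\leq1,
\]
so \eqref{eq:feasible} holds. All zeros in $\Omega$ are real, and yet each $L(s,f_k)$ with $k\geq 2$ vanishes within $y_k^{-\varepsilon(y_k)}$ of $s=1$.

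\emph{The number $N$ cannot tend to infinity.} Let $N(y)\to\infty$ as $y\to\infty$. Given $\cZ_1,\ldots,\cZ_{k-1}$, choose $0<\eta\leq1/20$ and an integer $D\geq1$ such that $\sum_{j<k}|h_j(x)|\leq Dx^{-\eta}$ for $x\geq1$. Choose $n$ so large that
\[
T(\alpha)=D\Big((2+2\cos\alpha)^n-\binom{2n}n\Big)\leq-D\qquad\text{for }\frac{\pi\eta}2\leq\alpha\leq\pi .
\]
The function $T$ is a sum of $T(0)$ exponentials $e^{il\alpha}$ with $0<|l|\leq n$. For $y=y_k$ large, we may therefore define $\cZ_k$ by
\[
h_k(x)=x^{-1/y}+x^{-\eta}\,T\Big(\frac{\pi\eta\log x}{2\log y}\Big),
\]
and then $|\cZ_k|=1+T(0)\leq N(y)$. For large $y$ we have $0\leq h_k(x)\leq1-Dx^{-\eta}$ when $y<x\leq y^{2/\eta}$. When $x>y^{2/\eta}$, we have
\[
|h_k(x)|+Dx^{-\eta}\leq y^{-1/y}+(T(0)+D)y^{-2}\leq1 .
\]
So \eqref{eq:feasible} holds. Each $L(s,f_k)$ has at most $N(y_k)$ zeros in $\Omega$, and one of them is $1-1/y_k$.

\end{document}
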